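\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\hm}{\hat\mu_n}

\title{\textsc{The Minimax Rate for Estimating Fermat Distances}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fermat distance of a probability density $f$ is the smallest integral of $f^{-\beta}$ along a path joining two points.
We determine, up to constant factors, how well it can be estimated from $n$ samples when $f$ is $s$-H\"older and bounded below on an unknown closed manifold of dimension $d\ge2$.
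The minimax risk, uniformly over the endpoints, is $n^{-2s/(3s+2d)}$ for $s<2$ and $(\log n/n)^{s/(2s+d-1)}$ for $s\ge2$.
Both rates are polynomially faster than the rate for estimating $f$, and geodesics need not be unique or nondegenerate.
For $s\le2$ the optimal rate is attained by the Fermat distance-to-measure of Taupin and Chazal, with a vanishing mass parameter and no domain constraint.
For every $s$ it is attained by an undersmoothed kernel estimator, which can be made adaptive.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure with density $f$ on a $d$-dimensional manifold $M$, and let $\beta>0$. The Fermat distance between $x,y\in M$ is
\begin{equation}\label{eq:fermat}
D_g(x,y)=\inf_\gamma\int_\gamma g,\qquad g=f^{-\beta},
\end{equation}
where $\gamma$ ranges over the rectifiable paths from $x$ to $y$ in $M$.
It is used in semi-supervised learning \cite{SO}, clustering \cite{GLMM} and persistent homology \cite{FBMG}, and in each case it has to be estimated from a sample.

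Two kinds of estimators have been studied.
The sample Fermat distance is the shortest-path metric of the sample with edge weights $\|x-y\|^{1+d\beta}$. Its consistency is proved in \cite{HDH,GJS,FBMG}, and local error bounds are given in \cite{GLMM}.
The second approach, which goes back to Sajama and Orlitsky \cite{SO}, inserts a density estimator into \eqref{eq:fermat}. The recent analysis of Taupin \cite{T} bounds the resulting error by the uniform error of the density estimator plus a discretization term. For an $s$-H\"older density this gives at best $(\log n/n)^{s/(2s+d)}$.
Taupin and Chazal \cite{TC} obtained quantitative guarantees under weak assumptions by changing the target. They replace $f^{-\beta}$ with a power of the distance-to-measure (DTM) of \cite{CCM} at a fixed mass $m$, and call the resulting metric the Fermat distance-to-measure (FDTM). They also suggest that it approaches \eqref{eq:fermat} as $m\to0$.
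Minimax rates are known for the unweighted geodesic distance \cite{ABL} and for integrals over a prescribed submanifold \cite{CG}. To our knowledge, the rate for the Fermat distance itself has remained open.

This paper determines that rate for every smoothness $s>0$ and every dimension $d\ge2$, logarithmic factors included.
It has a transition at $s=2$. Above this value, the distance is as hard to estimate as integrals along known curves. Below it, geodesics can take many small detours that the sample cannot locate, and a different exponent appears.
We also show that for $s\le2$ the empirical FDTM, with $m\to0$ at the right speed, is a minimax optimal estimator of the Fermat distance.

Section~\ref{sec:overview} states the results.
Section~\ref{sec:stability} counts the paths that are nearly geodesic and deduces a stability theorem for random perturbations of $g$.
Section~\ref{sec:estimation} derives the upper bounds and proves the matching lower bounds.
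The appendices contain geometric preliminaries, a chaining argument and the local analysis of the estimators.

\section{Definitions and Overview of the Results}\label{sec:overview}

Fix integers $2\le d<N$ and real numbers $s,\beta,\tau,L,f_{\min}>0$ and $p\ge1$. Set $q=d\beta$ and $k=2\lceil s\rceil+2$.
We write $\cB(z,r)$ for Euclidean balls of $\RR^N$ and $\omega_d$ for the volume of the unit ball of $\RR^d$.
The $C^s$ norm of a function is the maximum of the uniform norms of its derivatives of order at most $\lceil s\rceil-1$ and of the $(s-\lceil s\rceil+1)$-H\"older constants of those of order $\lceil s\rceil-1$.

\subsection{The Model and the Estimators}

\begin{assumption}\label{as}
The measure $\mu$ has a density $f$ with respect to the volume of a smooth, compact, connected $d$-dimensional submanifold $M\subset\RR^N$ without boundary, and the following hold.
\begin{enumerate}[(i)]
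\item The reach of $M$ is at least $\tau$. On $U=\{z:\operatorname{dist}(z,M)<\tau/2\}$, the derivatives of order $1,\dots,k$ of the nearest-point projection $\pi$ are bounded by $L$.
\item $f\ge f_{\min}$ and $\|f\circ\pi\|_{C^s(U)}\le L$.
\end{enumerate}
\end{assumption}

Let $\cP_s$ be the set of such measures. Every positive $C^s$ density on a smooth closed connected submanifold satisfies the assumption for suitable parameters. We have not tried to minimize $k$.
For a positive continuous weight $w$ on $M$, define $D_w$ as in \eqref{eq:fermat}. The intrinsic distance of $M$ is $d_M=D_1$.
We observe i.i.d.\ points $X_1,\dots,X_n$ with law $\mu$ and empirical measure $\hm$. The loss is
\[
\|\hat D-D_g\|_\infty=\sup_{x,y\in M}|\hat D(x,y)-D_g(x,y)|.
\]
Constants $c,C$, and those hidden in $O(\cdot)$ and $\asymp$, depend only on the fixed parameters unless stated otherwise. The sample size $n$ is assumed larger than such a constant. \emph{With high probability} means with probability at least $1-Cn^{-\beta-2}$.

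\medskip\noindent\textit{The empirical FDTM.}
For a probability measure $\nu$ and $m\in(0,1)$, the DTM \cite{CCM} is
\[
d_\nu(z)=\Big(\frac1m\int_0^m\delta_{\nu,u}(z)^p\,du\Big)^{1/p},\qquad
\delta_{\nu,u}(z)=\inf\{r>0:\nu(\cB(z,r))>u\}.
\]
Both $d_\nu$ and $\delta_{\nu,u}$ are $1$-Lipschitz. Define
\[
\hat D^{\rm dtm}_m(x,y)=c_m\inf_\gamma\int_\gamma d_{\hm}^{\,q},\qquad c_m=(1+p/d)^{q/p}(\omega_d/m)^\beta,
\]
where $\gamma$ ranges over all rectifiable paths from $x$ to $y$ in $\RR^N$.
This is the FDTM of \cite{TC} with measure $\hm$ and domain $\RR^N$, normalized as in \cite{BCCDR,TC}. It uses no information on $M$ other than $d$.

\medskip\noindent\textit{The kernel estimator.}
Let $K_0$ be a smooth radial function on $\RR^N$, supported in the unit ball, with integral one over $d$-dimensional linear subspaces.
Let $a_1,\dots,a_{\lceil s\rceil}$ solve the Vandermonde system $\sum_ia_ii^j=\mathbf 1_{j=0}$ for $0\le j<\lceil s\rceil$. Set
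\[
K_h(z)=\sum_i\frac{a_i}{(ih)^d}K_0\Big(\frac z{ih}\Big),\qquad \hat f_h(z)=\frac1n\sum_{l=1}^nK_h(z-X_l).
\]
Estimators of this type on unknown manifolds are studied in \cite{BH}.
Aamari and Levrard \cite[Theorem 6]{AL} construct a set estimator $\hat M$ whose Hausdorff distance to $M$ satisfies
\begin{equation}\label{eq:AL}
\sup_{\mu\in\cP_s}\EE\,d_H(M,\hat M)\le C(\log n/n)^{k/d}.
\end{equation}
Appendix~\ref{app:geom} checks that their model contains $\cP_s$.
Let $\hat U$ be the closed $\rho_n$-neighborhood of $\hat M$, where $\rho_n=(\log n/n)^{k/(2d)}$. Let $\bar D$ be a constant bounding $D_g$ over $\cP_s$.
We define $\hat D^{\rm ker}_h(x,y)$ as the minimum of $\bar D$ and the infimum of $\int_\gamma(\hat f_h\vee\frac12f_{\min})^{-\beta}$ over paths from $x$ to $y$ in $\hat U$.

\subsection{Overview of the Results}

\subsubsection{The minimax rate.}
Define
\[
h_n=\begin{cases}n^{-\frac2{3s+2d}}&\text{if }s<2,\\[2pt] (\log n/n)^{\frac1{2s+d-1}}&\text{if }s\ge2,\end{cases}
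\qquad\qquad \varepsilon_n=h_n^s.
\]

\begin{theorem}[Minimax rate]\label{thm:main}
Suppose that some manifold $M$ satisfies Assumption~\ref{as}(i) and $f_{\min}<1/\vol(M)<L$. Then
\[
\inf_{\hat D}\sup_{\mu\in\cP_s}\EE\|\hat D-D_g\|_\infty\asymp\varepsilon_n
=\begin{cases}n^{-\frac{2s}{3s+2d}}&\text{if }s<2,\\[2pt](\log n/n)^{\frac s{2s+d-1}}&\text{if }s\ge2.\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ker} and~\ref{thm:lower} below.
For a Lipschitz density on a surface the rate is $n^{-2/7}$. It lies strictly between the rate $n^{-1/4}$ for the density and the rate $n^{-1/3}$ for an integral along a known curve \cite{CG}.

The exponents have a simple heuristic explanation. Consider a bump of height $h^s$ on a tube of width $h$ and length $\ell\le1$. It is undetectable when $nh^{2s}h^{d-1}\ell$ is small. A detour through it increases length by a fraction $(h/\ell)^2$, so it pays off when $\ell\gtrsim h^{1-s/2}$. For $s<2$ the choice $\ell=h^{1-s/2}$ gives $h\asymp h_n$. For $s\ge2$ one is left with $\ell\asymp1$.

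\subsubsection{Optimal estimators.}

\begin{theorem}[Optimality of the FDTM]\label{thm:dtm}
If $s\le2$ and $m=h_n^d$, then
\[
\sup_{\mu\in\cP_s}\EE\|\hat D^{\rm dtm}_m-D_g\|_\infty\le C\varepsilon_n.
\]
\end{theorem}

The proof applies to the FDTM with any closed domain containing $M$. It does not cover the version of \cite{TC} whose domain is the sample itself.

\begin{theorem}[All degrees of smoothness]\label{thm:ker}
For every $s>0$,
\[
\sup_{\mu\in\cP_s}\EE\|\hat D^{\rm ker}_{h_n}-D_g\|_\infty\le C\varepsilon_n.
\]
Moreover, given $0<s_0<s_1$, a single estimator attains this rate for all $s\in[s_0,s_1]$, provided that Assumption~\ref{as}(i) holds with $k=2\lceil s_1\rceil+2$.
\end{theorem}

The bandwidth $h_n$ is polynomially smaller than the one that is optimal for estimating $f$.
It matters here that the loss is additive. A relative error bound over all pairs, as in \cite{T}, controls $g(x)=\lim_{y\to x}D_g(x,y)/\|x-y\|$ and so cannot beat density estimation. For endpoints at a fixed positive distance the two losses are equivalent.

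\subsubsection{Minimax lower bound.}
The lower bounds hold on each manifold separately, and hence also when the manifold is known.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $M$ be as in Theorem~\ref{thm:main} and let $x\ne y\in M$. Let $\cP_s(M)$ be the set of measures in $\cP_s$ with support $M$. There is $c>0$, depending also on $M,x,y$, such that for large $n$ every estimator satisfies the following.
\begin{enumerate}[(i)]
\item If $s<2$, then $\sup_{\cP_s(M)}\EE|\hat D(x,y)-D_g(x,y)|\ge c\,\varepsilon_n$.
\item If $s\ge2$, then $\sup_{\cP_s(M)}\EE\|\hat D-D_g\|_\infty\ge c\,\varepsilon_n$ and $\sup_{\cP_s(M)}\EE|\hat D(x,y)-D_g(x,y)|\ge c\,n^{-s/(2s+d-1)}$. The last bound improves to $c\,\varepsilon_n$ for antipodal points of a round sphere.
\end{enumerate}
\end{theorem}

For comparison, consider the sample Fermat distance with the endpoints included as vertices and its usual normalization of order $n^\beta$. If $\|x-y\|$ is a small multiple of $n^{-1/d}$, the direct edge has normalized weight less than $\frac12D_g(x,y)$. Its uniform error is therefore at least $cn^{-1/d}$, and it is not minimax when, for instance, $s\ge2$ and $d\ge4$.

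\section{Near-Geodesics and Stability under Noise}\label{sec:stability}

Call a bandwidth $h$ \emph{admissible} if $(\log^3n/n)^{1/d}\le h\le h_0$, where $h_0$ is a small constant. Set
\[
\sigma=(nh^d)^{-1/2},\qquad \Delta=\Delta(h)=h^s+\sigma^{4/3}+\sigma\sqrt{h\log n}.
\]
Admissibility gives $\sigma^2\log n\le\sigma^{4/3}$ and $\sigma\sqrt{\log n}\le1/\log n$. A direct computation shows that $h_n$ is admissible and that $\Delta(h_n)\asymp\varepsilon_n$.

A deterministic measurable function $\kappa:M\times M\to\RR$ is a \emph{local kernel} with constant $B$ if
\[
|\kappa(z,y)|\le Bh^{-d}\mathbf 1_{\|z-y\|\le Bh},\qquad|\kappa(z,y)-\kappa(z',y)|\le Bh^{-d-1}\|z-z'\|.
\]
Its \emph{noise} is $\xi(z)=\int\kappa(z,y)\,(\hm-\mu)(dy)$. Constants in this section may depend on $B$.

\begin{theorem}[Stability under noise]\label{thm:stab}
Let $\mu\in\cP_s$, let $h$ be admissible and let $\xi$ be the noise of a local kernel. With high probability, every continuous function $\hat g$ on $M$ with $\|\hat g-g-\xi\|_\infty\le B\Delta$ satisfies
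\[
\|D_{\hat g}-D_g\|_\infty\le C\Delta.
\]
On the same event, every minimizing path $\hat\gamma$ for $\hat g$ between points $x,y$ satisfies $\int_{\hat\gamma}g\le D_g(x,y)+C\Delta$.
\end{theorem}

The noise has pointwise size $\sigma$, and minimizing over paths turns it into an error of order $\sigma^{4/3}$. This exponent is known in physics for the speedup of fronts in weakly random homogeneous media \cite{MK}. Here we need a non-asymptotic bound around a rough inhomogeneous metric.

\subsection{Counting Near-Geodesics}

Paths are parameterized by arc length. The \emph{excess} of $\gamma:[0,T]\to M$ is $\int_\gamma g-D_g(\gamma(0),\gamma(T))$. By the triangle inequality, passing to a subpath does not increase it.
Since $d_M(x,y)\le C\|x-y\|$, there is $c_0>0$ such that every minimizing path for a continuous weight between $g/2$ and $2g$ satisfies
\begin{equation}\label{eq:chord}
\|\gamma(t)-\gamma(t')\|\ge c_0|t-t'|\qquad\text{for all }t,t'.
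\end{equation}
Let $\cG(E,T)$ be the set of paths of length $T$ that satisfy \eqref{eq:chord} and have excess at most $E$. Let $\cG(E)$ be the union over $T$. Condition \eqref{eq:chord} forces $T\le T_0$ for a constant $T_0$. Fix $E_0>0$ with $\sqrt{T_0E_0}<\tau/4$.

\begin{proposition}\label{prop:entropy}
Let $h^s\le E\le E_0$, $T\ge1/n$ and $n^{-2}\le\epsilon\le h$. Then $\cG(E,T)$ has a subset of cardinality at most
\[
\exp\big(C\sqrt E/\epsilon+C\log n\big)
\]
that contains, for each $\gamma\in\cG(E,T)$, a path within distance $C\epsilon$ of $\gamma$ in $L^2([0,T];\RR^N)$.
\end{proposition}

The main term is the entropy of an $H^1$ ball of radius $\sqrt E$ \cite{BS}. We do not compare $\gamma$ with a fixed geodesic, which would require nondegeneracy. We show instead that $\gamma$ solves the geodesic equation with a small forcing term.

\begin{proof}
\emph{Step 1: first variation.}
If $s\le2$, let $G$ be the convolution of $g\circ\pi$ with a smooth even probability kernel supported in $\cB(0,h)$, and let $\Lambda=h^{s/2-1}$. If $s>2$, let $G=g\circ\pi$ and $\Lambda=1$. In both cases, within distance $\tau/4$ of $M$,
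\[
c\le G\le C,\qquad|G-g\circ\pi|\le Ch^s,\qquad\|\nabla G\|\le C\Lambda,\qquad\|\nabla^2G\|\le C\Lambda^2.
\]
Equip $H^1_0([0,T];\RR^N)$ with the norm $\|\psi\|_\Lambda^2=\int(\|\dot\psi\|^2+\Lambda^2\|\psi\|^2)$.
Let $\gamma\in\cG(E,T)$ and $\|\psi\|_\Lambda=\sqrt E$, so that $\|\psi\|_\infty<\tau/4$.
The path $\pi(\gamma+\psi)$ lies in $M$ and has the same endpoints as $\gamma$. Its velocity is $\dot\gamma+b$, where
\[
b=\pi'(\gamma)\dot\psi+\pi''(\gamma)[\psi,\dot\gamma]+O(\|\psi\|^2+\|\psi\|\|\dot\psi\|).
\]
Since $\gamma$ has excess at most $E$ and $h^s\le E$,
\[
\int_0^T G(\gamma)\le\int_0^T G(\gamma+\psi)\|\dot\gamma+b\|+CE.
\]
We have $\|\dot\gamma+b\|\le1+\langle\dot\gamma,b\rangle+\frac12\|b\|^2$, and $\pi'(\gamma)$ is the orthogonal projection on the tangent space. Expanding $G$ to second order therefore gives
\[
0\le A(\psi)+C\|\psi\|_\Lambda^2+CE,\qquad A(\psi)=\int_0^T\langle P,\dot\psi\rangle+\langle F(\gamma,\dot\gamma),\psi\rangle,
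\]
where
\[
P=G(\gamma)\dot\gamma,\qquad\langle F(z,v),\psi\rangle=\langle\nabla G(z),\psi\rangle+G(z)\langle v,\pi''(z)[\psi,v]\rangle.
\]
Applying this to $\pm\psi$ shows that the linear form $A$ has norm at most $C\sqrt E$.
For $z,z'\in M$ and unit vectors $v,v'$, we also have
\[
\|F(z,v)\|\le C\Lambda,\qquad\|F(z,v)-F(z',v')\|\le C(\Lambda^2\|z-z'\|+\|v-v'\|).
\]

\emph{Step 2: a forced geodesic equation.}
Let $\phi\in H^1_0$ be the Riesz representative of $A$, and set
\[
Q=P-\dot\phi,\qquad u=\|\dot\phi\|+\Lambda\|\phi\|,\qquad Y=(\gamma,Q/\Lambda)\in\RR^{2N}.
\]
Then $\int u^2\le CE$. The identity $A(\psi)=\langle\phi,\psi\rangle_\Lambda$ says that $Q$ has an absolutely continuous version, with $\dot Q=F(\gamma,\dot\gamma)-\Lambda^2\phi$.

Let $\tilde\gamma\in\cG(E,T)$ be a second path, with associated objects $\tilde Q,\tilde u,\tilde Y$. Since $\dot\gamma=P/\|P\|$ and $\|P\|\ge c$, the two velocities differ by at most $C(\|Q-\tilde Q\|+u+\tilde u)$. Together with the bound on $F$, this yields
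\begin{equation}\label{eq:gronwall}
\Big\|\frac d{dt}(Y-\tilde Y)\Big\|\le C\Lambda\|Y-\tilde Y\|+C(u+\tilde u)\qquad\text{almost everywhere.}
\end{equation}
Moreover, $\|Q(0)\|\le T^{-1}\int\|Q\|+\int\|\dot Q\|\le C\Lambda\sqrt n$. So $Y(0)$ lies in a fixed set of diameter $C\sqrt n$.

\emph{Step 3: encoding.}
Let $R=\lceil\Lambda+\sqrt E/\epsilon\rceil$. Since $\Lambda\le1+\sqrt{h^s}/h$, we have $R\le2+2\sqrt E/\epsilon$.
Split $[0,T]$ into $R$ equal intervals $I_1,\dots,I_R$ and set $r_i=\lceil\epsilon^{-1}\int_{I_i}u\rceil$. By the Cauchy--Schwarz inequality,
\[
\sum_ir_i^2\le2R+\frac{2T}{\epsilon^2R}\int u^2\le CR.
\]
In particular $\sum r_i\le CR$, so there are at most $e^{CR}$ possible sequences $(r_i)$.

Tile $\RR^{2N}$ by cubes of side $\epsilon$. The \emph{code} of $\gamma$ consists of $(r_i)$ and of the cubes containing $Y$ at the left endpoints of the intervals $I_i$.
Suppose that two paths have the same $r_i$ and the same $i$-th cube. Since $\Lambda|I_i|\le T_0$, Gr\"onwall's lemma and \eqref{eq:gronwall} give
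\begin{equation}\label{eq:close}
\|Y-\tilde Y\|\le C\epsilon(1+r_i)\qquad\text{on }I_i.
\end{equation}
Thus $r_i$ and the $i$-th cube leave at most $C(1+r_i)^{2N}\le e^{C(1+r_i)}$ choices for the next cube. There are at most $n^C$ choices for the first cube, and hence at most $n^Ce^{CR}$ codes.
By \eqref{eq:close}, two paths with the same code satisfy
\[
\int_0^T\|\gamma-\tilde\gamma\|^2\le C\epsilon^2\frac TR\sum_i(1+r_i)^2\le C\epsilon^2.
\]
Choosing one path for each code completes the proof.
\end{proof}

\subsection{Stability of the Distance}

Chaining along the nets of Proposition~\ref{prop:entropy} gives the following bound, proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
With high probability, $\|\xi\|_\infty\le C\sigma\sqrt{\log n}$ and, for every integer $j\ge0$ with $E=2^j\Delta\le E_0$,
\[
\sup_{\gamma\in\cG(E)}\Big|\int_\gamma\xi\Big|\le C\sqrt{\Delta E}.
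\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Work on the event of Lemma~\ref{lem:chain}. For $h_0$ small and $n$ large, both $\Delta$ and $\|\hat g-g\|_\infty$ are as small as we wish. In particular $g/2\le\hat g\le2g$.
Let $\gamma$ and $\hat\gamma$ be minimizing paths from $x$ to $y$ for $g$ and $\hat g$. They exist by compactness and satisfy \eqref{eq:chord}.
The excess $e$ of $\hat\gamma$ is at most $2T_0\|\hat g-g\|_\infty\le E_0/2$.

Let $E=2^j\Delta$, with $j\ge0$ minimal such that $E\ge e$. Both paths belong to $\cG(E)$, so the integral of $\hat g-g$ along each is at most $C\sqrt{\Delta E}$ in absolute value.
Since $\int_{\hat\gamma}\hat g\le\int_\gamma\hat g$, it follows that $e\le2C\sqrt{\Delta E}$.
Either $E=\Delta$ or $E\le2e$, and in both cases $E\le C'\Delta$. This proves the second assertion. The first follows from
\[
\int_{\hat\gamma}(\hat g-g)\le D_{\hat g}(x,y)-D_g(x,y)\le\int_\gamma(\hat g-g).\qedhere
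\]
\end{proof}

\section{Estimating the Fermat Distance}\label{sec:estimation}

\subsection{Convergence Rates}

The next two lemmas are proved in Appendix~\ref{app:local}. The first shows that Theorem~\ref{thm:stab} applies to both estimators. The second shows that the DTM keeps paths close enough to $M$ without any constraint.

\begin{lemma}[Linearization]\label{lem:lin}
Let $h$ be admissible. Let $\hat g=(\hat f_h\vee\frac12f_{\min})^{-\beta}$, or, if $s\le2$, let $\hat g=c_md_{\hm}^{\,q}$ with $m=h^d$. There is a local kernel with constant $C$ whose noise satisfies $\sup_M|\hat g-g-\xi|\le C\Delta$ with high probability.
\end{lemma}

\begin{lemma}[Paths off the manifold]\label{lem:off}
Let $s\le2$, let $h$ be admissible, and let $\hat g=c_md_{\hm}^{\,q}$ with $m=h^d$. With high probability,
\[
(1-Ch^2)D_{\hat g}\le\hat D^{\rm dtm}_m\le D_{\hat g}\qquad\text{on }M\times M.
\]
\end{lemma}

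\begin{proof}[Proof of Theorem~\ref{thm:dtm}]
Take $h=h_n$. By Theorem~\ref{thm:stab} and the two lemmas, the error is at most $C(\Delta+h^2)\le C\varepsilon_n$ with high probability.
Straight segments always give $\hat D^{\rm dtm}_m\le c_m\operatorname{diam}(M)^{q+1}\le Cn^\beta$ on $M\times M$. The exceptional event therefore contributes $O(n^{-2})$ to the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ker}]
Let $h$ be admissible, so that $\rho_n\le h^{k/2}\le h^{s+1}$. By \eqref{eq:AL} and Markov's inequality, outside an event of probability $C\rho_n$ we have
\[
M\subset\hat U\subset\{z:\operatorname{dist}(z,M)\le2\rho_n\}.
\]
Let $\hat g=(\hat f_h\vee\frac12f_{\min})^{-\beta}$. With high probability $\|\nabla\hat f_h\|\le C/h$ within distance $h$ of $M$, by the bound \eqref{eq:balls} on empirical masses. Hence $\hat g(z)\ge\hat g(\pi z)-Ch^s$ on $\hat U$.
Also $\|\pi'\|\le1+C\rho_n$ on $\hat U$, by \eqref{eq:federer}.
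Projecting paths on $M$ shows that the infimum defining $\hat D_h^{\rm ker}$ lies between $(1-Ch^s)D_{\hat g}$ and $D_{\hat g}$. Truncation at $\bar D$ can only reduce the error.
So, outside an event of probability $C(\rho_n+n^{-1})$,
\begin{equation}\label{eq:oracle}
\|\hat D^{\rm ker}_h-D_g\|_\infty\le C_*(h^s+V(h)),\qquad V(h)=\sigma^{4/3}+\sigma\sqrt{h\log n},
\end{equation}
simultaneously for $h=h_n$ and all dyadic admissible $h$. The error never exceeds $\bar D$, so the first assertion follows.

For adaptation we use Lepski's method \cite{L}. Build $K_h$ and $\hat U$ with $s_1$ in place of $s$. All constants above are uniform in $s\in[s_0,s_1]$, so \eqref{eq:oracle} holds with a single $C_*$.
For each pair $(x,y)$, select the largest dyadic admissible $\hat h$ such that
\[
|\hat D^{\rm ker}_{\hat h}(x,y)-\hat D^{\rm ker}_h(x,y)|\le4C_*V(h)\qquad\text{for all dyadic admissible }h\le\hat h.
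\]
Let $h_*\asymp h_n$ be the largest dyadic admissible bandwidth with $h_*^s\le V(h_*)$. The function $V$ is decreasing, so \eqref{eq:oracle} implies $\hat h\ge h_*$. The error of $\hat D^{\rm ker}_{\hat h}(x,y)$ is then at most $6C_*V(h_*)\le C\varepsilon_n$ for all $x,y\in M$.
\end{proof}

\subsection{Minimax Lower Bound}

We prove Theorem~\ref{thm:lower}. Constants may now depend on $M,x,y$.
We use Le Cam's method in the following form. Suppose that a real parameter is at most $\alpha$ on the support of one prior and at least $\alpha+\varepsilon$ on the support of another. If the two mixture laws of the sample are within total variation distance $1/2$, then every estimator has maximal expected error at least $\varepsilon/8$.

\subsubsection{Coordinates and perturbations}

Let $\rho=d_M(x,y)$. Fix $T>0$ with $2T$ smaller than both $\rho$ and the injectivity radius at $x$.
Let $e_0,\dots,e_{d-1}$ be an orthonormal basis of $T_xM$, where $e_0$ is the initial direction of a minimizing geodesic to $y$.
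Write the points of the shell $S=\{T\le d_M(x,\cdot)\le2T\}$ as $\exp_x(t\theta)$ with $\|\theta\|=1$, and set $v_i=\langle\theta,e_i\rangle$ for $1\le i<d$.
Then $(t,v)$ is a chart near the segment $\{\theta=e_0\}$. By Gauss's lemma there are $c_1,C_1>0$ such that
\begin{equation}\label{eq:gauss}
\|\dot\gamma\|^2\ge\dot t^2+c_1^2\dot v_1^2\quad\text{in }S,\qquad\quad\|\dot\gamma\|^2\le\dot t^2+C_1\|\dot v\|^2\quad\text{near that segment.}
\end{equation}
Fix smooth functions $\varphi,\chi$ with values in $[0,1]$, supported in $(0,1)$ and $(-1,1)$ respectively, with $\int\varphi\ge3/4$ and $\chi(0)=1$.
For $\ell\ge h$, the \emph{bump} on the rectangle $(t_0,t_0+\ell)\times(u_0-h,u_0+h)$ of the $(t,v_1)$-plane is the function
\[
\varphi\Big(\frac{t-t_0}\ell\Big)\chi\Big(\frac{v_1-u_0}h\Big)\prod_{i=2}^{d-1}\chi\Big(\frac{v_i}h\Big)
\]
in this chart, extended by zero to $M$.

Let $b$ be a sum of bumps on disjoint rectangles, whose support has volume $o(1)$. Let $a=\eta h^s$, where $\eta>0$ is a small constant, and let $f_b$ be the probability density proportional to $(1-ab)^{-1/\beta}$.
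The derivatives of $b$ of order $j\le\lceil s\rceil$ are $O(h^{-j})$, so $f_b$ is within $C\eta$ of $1/\vol(M)$ in the norm of Assumption~\ref{as}(ii). It therefore defines an element of $\cP_s(M)$ when $\eta$ is small.
Its normalizing constant is $\vol(M)+o(a)$. Its Fermat distance is thus, uniformly,
\begin{equation}\label{eq:normal}
\vol(M)^\beta D_{1-ab}+o(a).
\end{equation}

Let $P_b$ be the law of the Poisson process on $M$ with intensity $2n(1-ab)^{-1/\beta}/\vol(M)$. With probability $1-o(1)$ the process has at least $n$ points, and given their number these are i.i.d.\ with density $f_b$. It therefore suffices to compare mixtures of the laws $P_b$.
The formula for Poisson likelihood ratios gives
\begin{equation}\label{eq:chi}
\int\Big(\frac{dP_b}{dP_0}\Big)^2dP_0\le\exp\big(Cna^2\vol(\operatorname{supp}b)\big).
\end{equation}

\subsubsection{The case $s\ge2$}

Take $h=h_n$. For $0\le i<I=\lfloor h^{-1/2}\rfloor$, let $b_i$ be the bump on $(T,2T)\times((2i-1)h,(2i+1)h)$. Let $y_i$ be the point with coordinates $t=2T$ and $v=(2ih,0,\dots,0)$.
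The quantity $\min_iD_{1-ab}(x,y_i)$ equals $2T$ for $b=0$. It is at most $2T-\frac34aT$ when $b$ is one of the $b_i$.
The bumps have disjoint supports, so their likelihood ratios are independent under $P_0$. By \eqref{eq:chi}, the $\chi^2$ divergence of $I^{-1}\sum_iP_{b_i}$ from $P_0$ is at most $n^{C\eta^2}/I$, which tends to zero for small $\eta$.
Le Cam's method and \eqref{eq:normal} give the uniform bound.

For antipodal points of a round sphere, every geodesic from $x$ reaches $y$ and is minimizing up to that point. The same priors then separate $D_{1-ab}(x,y)$ itself.
For a general pair, take $I=1$ and $h=n^{-1/(2s+d-1)}$. The divergence is then at most $e^{C\eta^2}-1$, and $D_{1-ab_0}(x,y)\le\rho-\frac34aT$. This proves Theorem~\ref{thm:lower}(ii).

\subsubsection{The case $s<2$}

Take $h=h_n$. To change the distance by $a$ we need polynomially many short bumps, and we must hide their joint effect.
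A natural idea is to plant them along a random path in a uniform background. In the planar lattice model of Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}, however, such a path is detectable even at a vanishing signal-to-noise ratio.
We therefore place bumps under both priors, aligned under one and staggered under the other, with equal first moments. Moment matching of priors is classical \cite{LNS}. Here it is iterated over about $\log\log n$ scales, so that the total variation is squared at each scale while the separation loses only a summable amount.

\medskip\noindent\textit{The priors.}
Let $H=6/c_1$ and $\lambda=H\sqrt a$. For a large integer constant $W_0\ge16$, set
\[
W_j=2^jW_0,\qquad\ell_0=h/\lambda,\qquad\ell_{j+1}=(W_j^3+4W_j^2)\ell_j,\qquad J=\lceil\log_2\log_2n\rceil.
\]
We choose $W_0$ first and $\eta$ afterwards. Since $s<2$,
\begin{equation}\label{eq:fit}
\ell_J=h^{1-s/2}e^{O((\log\log n)^2)}\longrightarrow0.
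\end{equation}

A \emph{$j$-cell} is a rectangle $(t_0,t_0+\ell_j)\times(u_0-\lambda\ell_j,u_0+\lambda\ell_j)$ in the $(t,v_1)$-plane. Its \emph{axis} is the line $v_1=u_0$.
Write $W=W_j$. A $(j+1)$-cell with axis $u_0$ contains an array of $W^3\times W$ disjoint $j$-cells, placed as follows.
\begin{itemize}
\item Its $t$-interval consists of a margin of length $2W^2\ell_j$, then $W^3$ \emph{columns} of length $\ell_j$, then another margin of length $2W^2\ell_j$.
\item It has $W$ \emph{lanes}. These are the strips of half-width $\lambda\ell_j$ around the lines $v_1=u_0+i(W+2)\lambda\ell_j$, for $0\le i<W$.
\end{itemize}
Each column meets each lane in a $j$-cell. Distinct lanes are at distance at least $W\lambda\ell_j$, and the axis of each lane is within $2W^2\lambda\ell_j$ of $u_0$.

Every cell is either \emph{aligned} or \emph{staggered}. Given the type of a $(j+1)$-cell, draw $i$ uniformly in $\mathbb Z/W\mathbb Z$, independently of all other choices.
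\begin{itemize}
\item In an aligned cell, the subcells of lane $i$ are aligned.
\item In a staggered cell, the subcell of column $l$ and lane $i+l\bmod W$ is aligned, for each $l$.
\end{itemize}
All other subcells are staggered. Finally, aligned $0$-cells carry a bump and staggered $0$-cells are empty.

Place $\lfloor T/\ell_J\rfloor$ cells of level $J$ end to end along $v_1=0$, starting at $t=T$. They are all aligned under the first prior and all staggered under the second. By \eqref{eq:fit}, the resulting function $b$ is supported in the chart, on a set of volume $o(1)$.

\begin{lemma}[Separation]\label{lem:sep}
If $W_0$ is large enough, then for large $n$ we have $D_{1-ab}(x,y)\le\rho-aT/2$ under the first prior and $D_{1-ab}(x,y)\ge\rho-aT/4$ under the second.
\end{lemma}

\begin{proof}
\emph{Aligned cells.}
An aligned $j$-cell is crossed by the graph of a $\lambda$-Lipschitz function that starts and ends on its axis and follows axes of aligned $0$-cells on a fraction
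\[
\prod_{i<j}(1+4/W_i)^{-1}\ge1-8/W_0
\]
of its $t$-interval. This follows by induction, using the margins to move to the selected lane and back.
Concatenate these graphs, with $v_2=\dots=v_{d-1}=0$, and follow the geodesic from $x$ to $y$ elsewhere. By \eqref{eq:gauss},
\[
D_{1-ab}(x,y)\le\rho-\tfrac34a(1-8/W_0)(T-\ell_J)+8C_1H^2aT/W_0.
\]
This is at most $\rho-aT/2$ when $W_0$ and $n$ are large.

\emph{Staggered cells.}
Consider a staggered $j$-cell with $t$-interval $I$, and let $\vartheta$ be the indicator of the union of the aligned $0$-cells it contains. We claim that every function $u:I\to\RR$ of finite total variation $\TV(u)$ satisfies
\begin{equation}\label{eq:stag}
\int_I\vartheta(t,u(t))\,dt\le\alpha_j\ell_j+\frac{\TV(u)}\lambda,\qquad\alpha_j=\sum_{i<j}\frac1{W_i}\le\frac2{W_0}.
\end{equation}
For $j=0$ the left side vanishes. For a $(j+1)$-cell, divide the columns into groups of $W=W_j$ consecutive columns, and consider one group.
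If the graph of $u$ meets two lanes in this group, the variation of $u$ there is at least $W\lambda\ell_j$. The integral over the group is at most $W\ell_j$, hence at most this variation divided by $\lambda$.
Otherwise the graph meets at most one lane. Exactly one of the $W$ cells of that lane in the group is aligned, and it contributes at most $\ell_j$. The induction hypothesis applies to the others.
In both cases the integral over the group is at most $(\alpha_j+1/W)W\ell_j$ plus the variation over the group divided by $\lambda$. Summing over the groups proves \eqref{eq:stag}.

Now draw $b$ from the second prior, let $\vartheta$ be the indicator of all the aligned $0$-cells, and note that $b\le\vartheta(t,v_1)$ on $S$.
Take any Lipschitz path from $x$ to $y$. Let $\gamma$ be the subpath that ends at the first visit to $\{t=2T\}$ and starts at the last earlier visit to $\{t=T\}$. It stays in $S$. The rest of the path has weighted length at least $\rho-T$, because $b$ vanishes outside $S$.

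For $r\in[T,2T]$, let $u(r)$ be the value of $v_1$ when $\gamma$ first reaches $\{t=r\}$. Then $\TV(u)\le\int|\dot v_1|$.
For $\zeta\in[0,1]$, \eqref{eq:gauss} gives $\|\dot\gamma\|\ge(1-\zeta^2)|\dot t|+c_1\zeta|\dot v_1|$.
Using $a\le1/2$, the one-dimensional area formula and \eqref{eq:stag}, we obtain
\begin{align*}
\int_\gamma(1-ab)&\ge(1-\zeta^2)\int_T^{2T}\big(1-a\vartheta(r,u(r))\big)dr+\frac{c_1\zeta}2\TV(u)\\
&\ge(1-\zeta^2)T-\frac{2aT}{W_0}+\Big(\frac{c_1\zeta}2-\frac a\lambda\Big)\TV(u).
\end{align*}
Choose $\zeta=2a/(c_1\lambda)=\sqrt a/3$. The last term vanishes, and the right side is at least $T-aT(\frac19+\frac18)\ge T-aT/4$.
\end{proof}

\begin{lemma}[Indistinguishability]\label{lem:tv}
If $\eta$ is small enough, the total variation distance between the two mixtures of the laws $P_b$ tends to zero.
\end{lemma}

\begin{proof}
Associate with each cell $Z$ the region of the chart where $(t,v_1)\in Z$ and $|v_i|<h$ for $i\ge2$.
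Let $P^Z_{\rm al}$ and $P^Z_{\rm st}$ be the mixture laws of the process in this region for the two types of $Z$.
Let $\delta_j$ be the supremum, over the $j$-cells in the construction, of the total variation norm of the signed measure $P^Z_{\rm al}-P^Z_{\rm st}$.
Since $na^2\ell_0h^{d-1}=\eta^{3/2}/H$, \eqref{eq:chi} gives $\delta_0\le C\eta^{3/4}$.

Consider a $(j+1)$-cell and write $W=W_j$. Outside its subcells, the law of the process does not depend on the type.
Given the set $\mathcal A$ of its $W^3$ aligned subcells, the restrictions of the process to the subcells are independent. Their joint law is
\[
\bigotimes_{Z\in\mathcal A}P^Z_{\rm al}\otimes\bigotimes_{Z\notin\mathcal A}P^Z_{\rm st}
=\sum_{\mathcal A'\subset\mathcal A}\ \bigotimes_{Z\in\mathcal A'}(P^Z_{\rm al}-P^Z_{\rm st})\otimes\bigotimes_{Z\notin\mathcal A'}P^Z_{\rm st}.
\]
For both types, each subcell belongs to $\mathcal A$ with probability $1/W$. After averaging over $\mathcal A$, the terms with $|\mathcal A'|\le1$ are therefore the same for both types. If $W^3\delta_j\le1$, it follows that
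\[
\delta_{j+1}\le2\big((1+\delta_j)^{W^3}-1-W^3\delta_j\big)\le2W^6\delta_j^2.
\]
Set $x_j=2^7W_j^6\delta_j$. Then $x_{j+1}\le x_j^2$ whenever $x_j\le1$. Choose $\eta$ so small that $x_0\le1/2$. We obtain $\delta_J\le2^{-2^J}\le1/n$.
There are at most $T/\ell_0\le T/h=o(n)$ cells of level $J$, and they are independent. The lemma follows by subadditivity of total variation over products.
\end{proof}

Lemmas~\ref{lem:sep} and~\ref{lem:tv}, together with \eqref{eq:normal} and Le Cam's method, bound the risk below by $ca=c\eta\varepsilon_n$. This proves Theorem~\ref{thm:lower}(i).

\section{Conclusion}

We have found the minimax rate for the Fermat distance over H\"older classes on closed manifolds. It is strictly faster than the rate of density estimation, and it is attained by plug-in estimators with less smoothing than density estimation calls for. In particular, the FDTM is an optimal estimator of the metric that motivated it whenever $s\le2$.

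Our estimators minimize over continuous paths, and we have not studied their computational cost. It would be useful to know when paths through sample points retain the optimal rate, and whether the sample Fermat distance can be optimal in low dimension. Supports with boundary and densities that vanish also remain to be treated.

\appendix

\section{Geometric and Probabilistic Preliminaries}\label{app:geom}

Let $z\in U$ and $t=\|z-\pi z\|$. By \cite[Theorem 4.8]{F}, every $y\in M$ satisfies $|\langle z-\pi z,y-\pi z\rangle|\le t\|y-\pi z\|^2/(2\tau)$, and
\begin{equation}\label{eq:federer}
\|z-y\|^2\ge t^2+(1-t/\tau)\|\pi z-y\|^2,\qquad\|\pi'(z)\|\le(1-t/\tau)^{-1}.
\end{equation}

For $z\in M$ and $v\in T_zM$, let $\Psi_z(v)=\pi(z+v)$. Its differential at $0$ is the inclusion of $T_zM$, and its derivatives up to order $k$ are bounded by $L$.
Balls of radius less than $\tau$ intersect $M$ in connected sets. The inverse function theorem thus gives a constant $r_0>0$ such that $\Psi_z$ is a chart on $\{\|v\|<2r_0\}$, its image contains $M\cap\cB(z,r_0)$, and $\|\Psi_z(v)-z\|\ge\|v\|/2$.

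The model of \cite[Definitions 1 and 2]{AL} requires a lower bound on the reach, upper and lower bounds on the density, and charts of exactly this form with bounded derivatives up to order $k$. It therefore contains $\cP_s$, which justifies \eqref{eq:AL}.

In the chart $\Psi_z$, the measure $\mu$ has a density $F_z$ with $\|F_z\|_{C^s}\le C$, $F_z\ge c$ and $F_z(0)=f(z)$. Hence $\mu(\cB(z,r))\asymp r^d$ for $r\le r_0$. By connectedness and a packing argument, $M$ has intrinsic diameter at most $C$. Together with the charts, this gives $d_M(x,y)\le C\|x-y\|$.

The vector $z+v-\Psi_z(v)$ has norm $O(\|v\|^2)$. Federer's inequality, applied at $z+v$ with $y=z$, then yields $\|\Psi_z(v)-z\|^2=\|v\|^2+O(\|v\|^4)$.
When $s\le2$, any linear term in the expansion of $F_z$ integrates to zero over centered balls, so
\begin{equation}\label{eq:volume}
\mu(\cB(z,r))=\omega_dr^d\big(f(z)+O(r^s)\big)\qquad(z\in M,\ r\le r_0).
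\end{equation}

Euclidean balls form a Vapnik--Chervonenkis class. The relative deviation inequality \cite[Theorem 5.1]{BBL} gives, with high probability,
\[
|\hm(\cB)-\mu(\cB)|\le C\big(\sqrt{\mu(\cB)\log n/n}+\log n/n\big)
\]
for all balls $\cB$. For admissible $h$, uniformly in $z\in M$ and $r=O(h)$, this implies
\begin{equation}\label{eq:balls}
|\hm(\cB(z,r))-\mu(\cB(z,r))|\le Ch^d\sigma\sqrt{\log n},\qquad\hm(\cB(z,r))\le Ch^d.
\end{equation}
On this event the noise $\xi$ of a local kernel is $C/h$-Lipschitz. Bernstein's inequality on an $n^{-2}$-net of $M$ then shows that, with high probability,
\begin{equation}\label{eq:sup}
\|\xi\|_\infty\le C\sigma\sqrt{\log n}.
\end{equation}

\section{The Noise along Near-Geodesics}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The first assertion is \eqref{eq:sup}. For the second, it suffices to consider lengths $T$ that are multiples of $1/n$. Indeed, shortening a path keeps it in $\cG(E)$, and removing a piece of length at most $1/n$ changes the integral by at most $\|\xi\|_\infty/n\le\Delta$.

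Fix $E$ and $T$. For $\gamma\in\cG(E,T)$, write
\[
Z(\gamma)=\int_\gamma\xi=\int\Phi_\gamma\,d(\hm-\mu),\qquad\Phi_\gamma(y)=\int_0^T\kappa(\gamma(t),y)\,dt.
\]
By \eqref{eq:chord}, the integrand defining $\Phi_\gamma(y)$ vanishes outside a set of times of measure $Ch$. Hence $\|\Phi_\gamma\|_\infty\le Ch^{1-d}$ and $\int\Phi_\gamma^2\,d\mu\le Ch^{1-d}$. By the Cauchy--Schwarz inequality,
\[
\int(\Phi_\gamma-\Phi_{\tilde\gamma})^2d\mu\le Ch\int_0^T\!\!\int|\kappa(\gamma(t),y)-\kappa(\tilde\gamma(t),y)|^2\mu(dy)\,dt\le Ch^{1-d}\frac{\|\gamma-\tilde\gamma\|_{L^2}^2}{h^2}.
\]

Let $J$ be the least integer with $2^{-J}\le\sigma^{4/3}$. Then $J\le C\log n$ and $2^{-J}h\ge n^{-2}$.
For $0\le i\le J$, take the net of Proposition~\ref{prop:entropy} with $\epsilon=2^{-i}h$, and let $\gamma_i$ be an element of it within distance $C2^{-i}h$ of $\gamma$.
This net has at most $e^{x_i}$ elements, where $x_i=C(2^i\sqrt E/h+\log n)$. We take $C$ large enough that $e^{-x_i}\le n^{-\beta-4}$.
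There are at most $e^{2x_i}$ pairs $(\gamma_i,\gamma_{i-1})$. Since $h^{1-d}/n=\sigma^2h$, Bernstein's inequality and a union bound give, with probability at least $1-2e^{-x_i}$ and for all $\gamma$,
\[
|Z(\gamma_i)-Z(\gamma_{i-1})|\le C\big(2^{-i}\sigma\sqrt{hx_i}+\sigma^2hx_i\big).
\]
For $i=0$ the same bound holds for $|Z(\gamma_0)|$.
There are $O(n\log^2n)$ triples $(E,T,i)$, so all these bounds hold simultaneously with high probability.

Since $\xi$ is $C/h$-Lipschitz, we also have $|Z(\gamma)-Z(\gamma_J)|\le C2^{-J}\le C\sigma^{4/3}$. Summing over $i$ gives
\[
|Z(\gamma)|\le C\Big(\sigma E^{1/4}+\sigma\sqrt{h\log n}+\sigma^{2/3}\sqrt E+\sigma^2h\log^2n+\sigma^{4/3}\Big).
\]
Admissibility gives $\sigma^2h\log^2n\le\sigma\sqrt{h\log n}\le\Delta$. Since $\sigma^{4/3}\le\Delta\le E$, each of the five terms is at most $\sqrt{\Delta E}$.
\end{proof}

\section{Local Analysis of the Estimators}\label{app:local}

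\subsection{Linearization}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
\emph{The kernel estimator.}
For $z\in M$ and $0<r<r_0$, a change of variables gives
\[
r^{-d}\int K_0\Big(\frac{y-z}r\Big)\mu(dy)=\int_{\|v\|\le2}K_0\Big(\int_0^1\Psi_z'(urv)v\,du\Big)F_z(rv)\,dv.
\]
As a function of $r$, the right side has bounded $C^s$ norm and equals $f(z)$ at $r=0$. The coefficients $a_i$ cancel the nonconstant terms of its Taylor polynomial. Hence $\bar f=\EE\hat f_h$ satisfies $|\bar f-f|\le Ch^s$ on $M$.

The function $\bar f$ is $C/h$-Lipschitz and bounded below on $M$. So $\kappa(z,y)=-\beta\bar f(z)^{-\beta-1}K_h(z-y)$ is a local kernel.
By \eqref{eq:sup} applied to the kernel $K_h$, we have $\sup_M|\hat f_h-\bar f|\le C\sigma\sqrt{\log n}$ with high probability. The truncation is then inactive on $M$, and Taylor's formula gives
\[
\hat g=\bar f^{-\beta}+\xi+O(\sigma^2\log n)=g+\xi+O(\Delta).
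\]

\emph{The DTM.}
Let $s\le2$, $m=h^d$ and $z\in M$. By \eqref{eq:volume}, uniformly in $0<u\le m$,
\[
\delta_{\mu,u}(z)=\Big(\frac u{\omega_df(z)}\Big)^{1/d}\big(1+O(h^s)\big).
\]
It follows that $c_md_\mu^{\,q}=g+O(h^s)$ on $M$, and that $d_\mu(z)$ and $\delta(z):=\delta_{\mu,m}(z)$ are both of order $h$.

Set $\eta=h^s+\sigma\sqrt{\log n}$, so that $\eta^2\le C\Delta$, and write $\delta=\delta(z)$. On the event \eqref{eq:balls}, both $\nu=\mu$ and $\nu=\hm$ satisfy
\begin{equation}\label{eq:profile}
\nu(\cB(z,r))=m(r/\delta)^d+O(m\eta)\qquad\text{for }r\le2\delta.
\end{equation}
The layer-cake formula reads
\[
m\,d_\nu(z)^p=\int_0^\infty\big(m-\nu(\cB(z,r))\big)_+\,pr^{p-1}dr.
\]
By \eqref{eq:profile} and monotonicity in $r$, the positive part equals $(m-\nu(\cB(z,r)))\mathbf 1_{r\le\delta}$ unless $|r-\delta|\le C\eta h$. In that range both quantities are $O(m\eta)$. Therefore
\[
d_\nu(z)^p=\delta^p-\frac1m\int\big(\delta^p-\|z-y\|^p\big)_+\nu(dy)+O(h^p\eta^2).
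\]
Subtract the formulas for the two measures. The difference is $O(h^p\eta)$ by \eqref{eq:balls}, so expanding the power $q/p$ gives
\[
c_md_{\hm}^{\,q}=c_md_\mu^{\,q}+\xi+O(\eta^2),\qquad\kappa(z,y)=-\frac{q\,c_m}{p\,m}\,d_\mu(z)^{q-p}\big(\delta(z)^p-\|z-y\|^p\big)_+.
\]
The functions $d_\mu$ and $\delta$ are $1$-Lipschitz and of order $h$, and $c_m\asymp h^{-q}$. Hence $\kappa$ is a local kernel.
\end{proof}

\subsection{Paths off the Manifold}

\begin{proof}[Proof of Lemma~\ref{lem:off}]
The upper bound holds because paths in $M$ are allowed.
For the lower bound, work on the event \eqref{eq:balls}. There $\hat g\asymp1$ on $M$, and \eqref{eq:profile} gives $\delta_{\hm,u}\le Ch$ on $M$ for all $u\le m$.

We have $d_{\hm}\ge\operatorname{dist}(\cdot,M)$. A path that starts in $M$ and leaves $U$ therefore has weighted length at least $c_m(\tau/4)^{q+1}\ge ch^{-q}$. For small $h_0$ this exceeds $\sup D_{\hat g}$, so we may restrict to paths in $U$.

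Let $z\in U$ and $t=\|z-\pi z\|$. Applying \eqref{eq:federer} to each sample point gives, for $u\le m$,
\[
\delta_{\hm,u}(z)^2\ge t^2+(1-t/\tau)\,\delta_{\hm,u}(\pi z)^2\ge(1-t/\tau)(1+ct^2/h^2)\,\delta_{\hm,u}(\pi z)^2.
\]
The same inequality holds for $d_{\hm}^2$. Together with the bound on $\pi'$, it shows that every vector $v$ satisfies
\[
\hat g(z)\|v\|\ge e^{\Theta(t)}\,\hat g(\pi z)\|\pi'(z)v\|,\qquad\Theta(t)=\frac q2\log(1+ct^2/h^2)-Ct.
\]
If $t\le h$, then $\Theta(t)\ge c't^2/h^2-Ct\ge-C'h^2$.
If $h\le t\le\sqrt h$, then $\Theta(t)\ge\frac q2\log(1+c)-C\sqrt h\ge0$.
If $\sqrt h\le t\le\tau/2$, then $\Theta(t)\ge\frac q2\log(c/h)-C\tau\ge0$.
The last two bounds hold when $h_0$ is small enough.
Hence the weighted length of a path in $U$ is at least $1-C'h^2$ times that of its projection on $M$, which proves the lemma.
\end{proof}

\end{document}
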